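\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Separability of products of surface subgroups in $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the fundamental group of a compact $3$--manifold, every finite product of separable surface subgroups is separable. This applies in particular to embedded $\pi_1$--injective surfaces, which may cross each other. One factor may be replaced by an arbitrary finitely generated separable subgroup, but two may not.
\end{abstract}

\maketitle

\section{Introduction}

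A subset of a group is \emph{separable} if it is closed in the profinite topology. Let $M$ be a compact connected $3$--manifold. By a \emph{surface subgroup} of $\pi_1M$ we mean a conjugate of the image of $\pi_1S$ under a $\pi_1$--injective map $(S,\partial S)\to(M,\partial M)$, where $S$ is a compact connected surface. Such a subgroup need not be separable \cite{RW}, but Przytycki--Wise proved that it is when $S$ is embedded \cite[Thm 1.1]{PW2}. The exact obstruction, called spirality, was found by Liu for closed surfaces in closed manifolds \cite{Li} and by Sun for all finitely generated subgroups \cite{Su}. This settles the question for a single subgroup.

Our main result concerns any number of them:

\begin{thm}\label{thm:main}
Let $M$ be a compact connected $3$--manifold and let $H_1,\ldots,H_n$ be finitely generated separable subgroups of $\pi_1M$. Suppose that all of them, with at most one exception, are surface subgroups. Then $H_1H_2\cdots H_n$ is separable in $\pi_1M$.
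\end{thm}

Together with \cite[Thm 1.1]{PW2}, which is the case $n=1$ of the following, this gives:

\begin{cor}\label{cor:embedded}
Let $S_1,\ldots,S_n$ be connected $\pi_1$--injective surfaces, each properly embedded in $M$ or in a finite cover of $M$. Then $g_0\,\pi_1S_1\,g_1\cdots\pi_1S_n\,g_n$ is separable in $\pi_1M$ for all $g_0,\ldots,g_n\in\pi_1M$.
\end{cor}

It is natural to ask whether the word ``surface'' can be dropped from Theorem~\ref{thm:main}. Nil manifolds show that it cannot when $n=3$ \cite{LW}. In fact a second exception is already too many when $n=2$:

\begin{thm}\label{thm:sharp}
Let $M$ be a non-geometric graph manifold. Then $\pi_1M$ has finitely generated separable subgroups $H,K$ such that $HK$ is not separable.
\end{thm}

The closest earlier result to Corollary~\ref{cor:embedded} is \cite[Thm 1.2]{PW1}, which treats the double coset of two crossing embedded surfaces in a graph manifold. For hyperbolic $M$, all products of finitely generated subgroups are separable by Minasyan--Mineh \cite{MM}, building on the work of Agol and Wise. Shepherd proved separability of products of convex-cocompact subgroups in virtually compact special groups \cite{Sh}, but neither hypothesis holds in general in our setting. As far as we know, Corollary~\ref{cor:embedded} is new already for two surfaces in a mixed manifold, and for three in a graph manifold.

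Kazachkov recently encoded pairs of arithmetic progressions in double cosets of the right-angled Artin group of the path with four vertices. He deduced that membership in such a double coset can be undecidable \cite{Ka}, in which case the double coset is not separable. Theorem~\ref{thm:sharp} uses an encoding of the same kind in the same group, and its point is only that both factors can be kept separable. By contrast, separability makes membership decidable for the products in Theorem~\ref{thm:main}.

\medskip

\textbf{Overview:}
Section~\ref{sec:reduction} fixes the language of folded graphs and describes surface subgroups in it. Our strategy is to turn membership in $H_1\cdots H_n$ into finitely many systems of linear conditions on elements of the JSJ torus groups. Such a system has a solution as soon as it has one modulo every integer.

The conditions are of two kinds. In Section~\ref{sec:equations} we treat those coming from one JSJ piece. In Section~\ref{sec:thickening} we thicken each $H_i$ to a semicover, following \cite{PW2} and \cite{Su}; this will bound the number of conditions. In Section~\ref{sec:corridors} we treat the conditions coming from two factors that cancel along an arbitrarily long chain of pieces. This is the step that needs one of the two to be a surface.

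Theorem~\ref{thm:main} is proved in Section~\ref{sec:separability} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Framework and Reductions}\label{sec:reduction}

{\bf Separability:}
A group is \emph{product separable} if every finite product of finitely generated subgroups is separable. We use that this holds for finitely generated abelian groups, for free groups \cite{RZ}, for $F\times\Z$ with $F$ free \cite{Yo}, and for finitely generated Kleinian groups \cite[Thm 2.2]{MM}. In particular it holds for orientable surface groups.

Constants inside a product can be moved to one end by conjugating the factors. Hence if $G'$ is a finite index normal subgroup of $G$, then $H_1\cdots H_n$ is a finite union of translates of products $H_1'\cdots H_n'$, where $H_i'$ is a $G$--conjugate of $H_i\cap G'$. Thus product separability passes to finite extensions. Since the $H_i'$ inherit the hypotheses of Theorem~\ref{thm:main}, we are free to replace $M$ by a finite regular cover.

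\medskip

{\bf Linear sets:}
A subset of a finitely generated abelian group $Q$ is \emph{linear} if it is a finite union of cosets of subgroups. Linear sets are separable. They are preserved by finite intersections, by sums, and by images and preimages under homomorphisms.

\begin{lem}\label{lem:linear}
Let $X_1,\ldots,X_r\subset Q$ be linear. If $\bigcap_j(X_j+mQ)\neq\emptyset$ for all $m\geq1$, then $\bigcap_jX_j\neq\emptyset$.
\end{lem}

\begin{proof}
Let $\Delta\subset Q^r$ be the diagonal. The set $X_1\times\cdots\times X_r+\Delta$ is linear and has $0$ in its closure, so it contains $0$.
\end{proof}

{\bf Graphs of groups and levels:}
Let $\G$ be a finite graph of groups with finitely generated vertex groups $G_v$ and finitely generated abelian edge groups $A_e=A_{\bar e}$. We view $A_e$ as a subgroup of the group at the origin of $e$, and often write it additively. We compute in the fundamental groupoid. Its elements are represented by words $g_0e_1g_1\cdots e_sg_s$, and its relations are $\bar e=e^{-1}$ and $ea\bar e=a$ for $a\in A_e$. A subword of the form $ea\bar e$ is a \emph{pinch}. By Britton's lemma, a word that has an edge and represents an element of a vertex group contains a pinch.

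A \emph{level} $U$ is a family of finite index normal subgroups $U_v\subset G_v$ that agree on the edge groups. It defines a graph of finite groups $\G/U$, whose fundamental group is virtually free. We say that $\G$ has \emph{enough levels} if every family of finite index subgroups of the $G_v$ contains a level.

\begin{defin}
A \emph{condition} on a finitely generated abelian group $Q$ consists of a set $X\subset Q$ of solutions and, for each level $U$, a set $X_U\supset X$ of solutions modulo $U$, which shrinks with $U$. It is \emph{tame} if $X$ is linear and for each $m\geq 1$ there is a level $U$ with $X_U\subset X+mQ$.
\end{defin}

An \emph{equation} in $G_v$ has the form $b_1g_1\cdots b_kg_k=1$. Here the $g_j\in G_v$ are constants, and each unknown $b_j$ ranges over a finitely generated subgroup $B_j\subset G_v$. Some unknowns that range over edge groups may be declared \emph{visible}. The equation defines a condition on the product of these edge groups: $X$ consists of the values of the visible unknowns that extend to a solution, and $X_U$ of those that extend to a solution in $G_v/U_v$.

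\medskip

{\bf Folded graphs:}
We describe subgroups as in \cite{KWM}. Let $Y$ be a finite connected graph mapping to the underlying graph of $\G$. We write $G_y$ and $A_f$ for the groups at the images of a vertex $y$ and an oriented edge $f$. Suppose that each $y$ carries a finitely generated subgroup $B_y\subset G_y$, and each $f$ with origin $y$ carries an element $\alpha_f\in G_y$. The \emph{label} of an edge $f$ over $e$ is $\lambda_f=\alpha_fe\alpha_{\bar f}^{-1}$. A \emph{$Y$--word} is a word $b_0\lambda_{f_1}b_1\cdots\lambda_{f_s}b_s$, where $f_1\cdots f_s$ is a path in $Y$ and the $b_j$ lie in the groups $B_y$ along it. We call $Y$ \emph{folded} if:
\begin{enumerate}[(F1)]
\item distinct edges $f,h$ with the same origin $y$ and the same image satisfy $B_y\alpha_fA_f\neq B_y\alpha_hA_h$;
\item the groups $C_f=A_f\cap\alpha_f^{-1}B_y\alpha_f$ satisfy $C_f=C_{\bar f}$.
\end{enumerate}
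In a folded graph, a $Y$--word containing a pinch can be shortened to an equal $Y$--word with the same endpoints.

Every finitely generated subgroup $H\subset\pi_1\G$ is \emph{represented} by a folded graph $Y$, in the sense that the closed $Y$--words at some vertex give a conjugate of $H$. We can take for $Y$ the quotient of any $H$--cocompact subtree of the Bass--Serre tree, and then $B_y$ and $C_f$ are the stabilizers in $H$, up to conjugation. We set $P_f=\alpha_fA_f\alpha_f^{-1}$ and identify it with $A_f$ when convenient, so that $C_f=B_y\cap P_f$.

\medskip

{\bf Decomposition of $M$ into pieces:}
We call an oriented irreducible $M$ \emph{simple} if it has at least one JSJ torus, and each piece is either hyperbolic, possibly of infinite volume, or a product $\Sigma\times S^1$, where $\Sigma$ has positive genus and at least two boundary components. Every oriented irreducible $M$ has a finite cover that is a sphere, hyperbolic, a circle bundle, an Anosov torus bundle, or simple \cite[Sec 2 and Lem 3.1]{PW2}. All cases but the last are postponed to Section~\ref{sec:separability}. Until then \textbf{$M$ is simple} and $\G$ is its JSJ graph of groups.

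We write $G_v=\Gamma\times Z$. Here $Z$ is the fibre subgroup for a Seifert piece and is trivial for a hyperbolic piece, and $\Gamma$ is a torsion-free geometrically finite Kleinian group. For a Seifert piece we obtain $\Gamma$ from a finite area structure on $\Sigma$. Bars over subgroups denote images in $\Gamma$. Each $G_v$ is product separable. The edge groups at $v$ are preimages of pairwise non-conjugate maximal parabolic subgroups of $\Gamma$. The fibres of adjacent Seifert pieces are independent in the common edge group. Consequently no nontrivial element fixes a path of length three in the Bass--Serre tree.

For all sufficiently divisible $m$, each $G_v$ has a finite index normal subgroup that meets every edge group $A$ in $mA$. For a Seifert piece take the kernel of $G_v\to H_1(G_v;\Z/m)$. For a hyperbolic piece this is Wise's omnipotence theorem, see \cite[Lem 3.2]{PW2}. Intersecting these subgroups with given finite index normal subgroups shows that $\G$ has enough levels.

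\medskip

{\bf Subgroups of pieces:}
A finitely generated $B\subset G_v$ is a \emph{virtual fibre} if it is the kernel of an epimorphism $\phi$ from a finite index subgroup of $G_v$ to $\Z$. In a Seifert piece this means that $B\cap Z=1$ and $\bar B$ has finite index. If $\bar B$ is not geometrically finite, then the piece is hyperbolic of finite volume and $B$ contains a virtual fibre $B^+$ with index at most $2$, by tameness and the covering theorem \cite{Ag,CG,Ca}.

The $H_i$ have finitely many conjugacy classes of such vertex groups $B$. Since $B^+$ is separable in $G_v$ and there are enough levels, some finite index normal subgroup of $\pi_1M$ meets each $B$ inside $B^+$. After passing to this cover we \textbf{assume} that all geometrically infinite vertex groups of the $H_i$ are virtual fibres.

\begin{lem}\label{lem:surface}
A surface subgroup $H$ is represented by a folded graph $Y$ that either has no edges, or has all $C_f$ infinite cyclic and each $B_y$ of one of the following types:
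\begin{enumerate}[(i)]
\item a virtual fibre;
\item a nontrivial subgroup of $Z$;
\item a geometrically finite subgroup of a hyperbolic piece, no finite index subgroup of which lies in a virtual fibre.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $H=\pi_1S$ fixes no vertex of the Bass--Serre tree. Then $S$ is not an annulus or a M\"obius band, since $\partial S$ maps to $\partial M$. It is not a torus or a Klein bottle, since no nontrivial element fixes a line. Thus $\chi(S)<0$.

Homotope $S$ so that the preimage of the JSJ tori consists of as few circles as possible. These circles are essential, and they lift to lines cutting $\widetilde S$ into regions. Suppose that two lines bounding one region map to the same JSJ plane. Their stabilizers commute, so the region is a strip. It covers an annulus or a M\"obius band that can be pushed across the torus, a contradiction. Hence the tree dual to the lines embeds in the Bass--Serre tree. Let $Y$ be its quotient. Then the $C_f$ are infinite cyclic and $B_y=\pi_1S_y$, where $S_y$ is a subsurface mapping properly to a piece.

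Type (iii) is automatic in a hyperbolic piece of infinite volume, so consider the other pieces. If $\chi(S_y)=0$, then a nontrivial element of $B_y$ stabilizes two distinct boundary planes of the piece. Then the piece is Seifert and $B_y\subset Z$. If $\chi(S_y)<0$, we use the classical fact that a proper $\pi_1$--injective map from such a surface to a compact surface has image of finite index in $\pi_1$. In a Seifert piece $B_y\cap Z=1$, as $B_y$ has no centre, and the projection $S_y\to\Sigma$ gives (i). In a hyperbolic piece, suppose that a finite index subgroup of $B_y$ lies in a virtual fibre. Parabolic elements of the fibre are peripheral in it, so a finite cover of $S_y$ maps properly to the fibre. Then $B_y$ is geometrically infinite, and we have (i).
\end{proof}

\section{Equations in pieces}\label{sec:equations}

Let $\Omega\subset\mathbb H^3$ be the convex hull of the limit set of $\Gamma$, and let $o\in\Omega$. Fix an invariant family of disjoint horoballs at the parabolic points that misses $\Gamma o$. Then $\Gamma$ acts cocompactly on the points of $\Omega$ of bounded depth in the horoballs. A geometrically finite $B\subset\Gamma$ is relatively quasiconvex \cite[Cor 1.6]{Hr}, which means:
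\begin{itemize}
\item[(Q)] for each $r$ there is $r'$ such that a point on a geodesic with endpoints in $Bo$ that is within $r$ of $\Gamma o$ is within $r'$ of $Bo$.
\end{itemize}
Let $\delta$ be a hyperbolicity constant of $\mathbb H^3$.

\begin{lem}\label{lem:polygon}
Let $B_1,\ldots,B_k\subset\Gamma$ be geometrically finite and let $g_1,\ldots,g_k\in\Gamma$. Then the solutions of $b_1g_1\cdots b_kg_k=1$ with $b_i\in B_i$ have linear image in $\prod B_i^{\mathrm{ab}}$.
\end{lem}

\begin{proof}
We induct on $k$. The case $k=1$ is trivial. For $k=2$ the solutions, if any, are parametrized by $B_1\cap g_1B_2g_1^{-1}$, and their image is a coset. Let $k\geq3$. Indices are cyclic, and ``bounded'' means independently of the solution.

Given a solution, let $x_1=1$ and $x_{i+1}=x_ib_ig_i$. Consider the polygon with sides $\sigma_i=[x_io,x_{i+1}o]$. By (Q), a point of $\sigma_i$ at bounded distance from $\Gamma o$ is at bounded distance from $x_iB_io$.

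Each point of $\sigma_2$ is within $k\delta$ of another side. Either some such side differs from $\sigma_1$ and $\sigma_3$, or by connectedness some point of $\sigma_2$ is within $k\delta$ of both. So there is a point $c\in\Omega$ within $k\delta$ of the sides $\sigma_i$, $i\in I$, where $I$ is not contained in a pair of consecutive indices.

If $c$ has depth more than $k\delta$ in a horoball, enlarge $I$ to the set of all sides meeting that horoball. Let $u_i,v_i$ be the points where $\sigma_i$ enters and leaves it. Otherwise, for $i\in I$ let $u_i=v_i$ be a point of $\sigma_i$ nearest to $c$. Let $i^+$ denote the successor of $i$ in $I$. In both cases $d(v_i,u_{i^+})$ is bounded. In the first case this holds because a geodesic segment outside an open horoball projects onto it with diameter at most $2$. Moreover, all $u_i,v_i$ are at bounded distance from $wPo$ for some $w\in\Gamma$, where $P$ is trivial or is one of finitely many maximal parabolic subgroups.

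For $i\in I$ factor $b_i=b_i'b_i^\circ b_i''$ in $B_i$ so that $x_ib_i'o$ is near $u_i$ and $x_ib_i'b_i^\circ o$ is near $v_i$. Write $x_ib_i'\in wPs_i$. There is a finite set, independent of the solution, that contains the $s_i$ and elements $r_i$ such that
\begin{gather}
b_i''\,g_i\,b_{i+1}\,g_{i+1}\cdots g_{i^+-1}\,b'_{i^+}=r_i\quad\text{for }i\in I,\label{eq:outer}\\
s_ib_i^\circ r_is_{i^+}^{-1}\in P\quad\text{for }i\in I,\qquad\prod_{i\in I}s_ib_i^\circ r_is_{i^+}^{-1}=1.\label{eq:inner}
\end{gather}
Conversely, any solution of \eqref{eq:outer} and \eqref{eq:inner} yields a solution of the original equation.

Fix one of the finitely many choices of $I,P,r_i,s_i$. The equations \eqref{eq:outer} and the system \eqref{eq:inner} involve disjoint sets of unknowns. Each equation \eqref{eq:outer} has fewer than $k$ unknowns, so its solutions have linear image. The system \eqref{eq:inner} confines $b_i^\circ$ to a coset of $B_i\cap s_i^{-1}Ps_i$ and imposes one linear equation in the abelian group $P$. So its solutions also have linear image. The set in the statement is a finite union of sums of these images.
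\end{proof}

\begin{prop}\label{prop:equation}
Every equation in $G_v$ defines a tame condition.
\end{prop}

\begin{proof}
We first show that $X$ is linear. Suppose that all $\bar B_j$ are geometrically finite. If $Z\neq1$, then $\bar B_j$ is free. So in any case $B_j\cong\bar B_j\times(B_j\cap Z)$. The $Z$--coordinate of $b_j$, and $b_j$ itself if it is visible, are homomorphic functions of the class of $b_j$ in $B_j^{\mathrm{ab}}$. The equation is the conjunction of its projections to $\Gamma$ and to $Z$. The first cuts out a linear subset of $\prod B_j^{\mathrm{ab}}$ by Lemma~\ref{lem:polygon}, and the second is a linear equation. Hence $X$ is linear.

Otherwise some $B_i$ is geometrically infinite, so $b_i$ is not visible. Choose a finite index normal subgroup $V\subset G_v$ and $\phi\colon V\to\Z$ such that $\ker\phi$ has finite index in $B_i$. Split $B_i$ into cosets of $\ker\phi$ and every other $B_j$ into cosets of $B_j\cap V$. For each choice of cosets, collect the constants into one element $g$, at the cost of conjugating the other unknowns. The equation can then be solved for $b_i$ exactly when $g\in V$ and the other unknowns satisfy the linear equation obtained by applying $\phi$. Again $X$ is linear.

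Now fix $m$ and consider a coset of $mQ$ disjoint from $X$. Restricting the visible unknowns to it, we obtain a product of cosets of finitely generated subgroups that does not contain $1$. By product separability of $G_v$, it does not contain $1$ modulo some level. There are finitely many cosets of $mQ$, so $X_U\subset X+mQ$ for some $U$.
\end{proof}

In the next lemma $G_v$ acts on $\mathbb H^3$ through $\Gamma$.

\begin{lem}\label{lem:rigid}
Let $B\subset G_v$ be of type (ii) or (iii) from Lemma~\ref{lem:surface}, and let $B'\subset G_v$ be finitely generated. Let $\mathcal F,\mathcal F'$ be finite sets of parabolic points. Then for $g$ outside finitely many double cosets $BgB'$, the set $B\mathcal F\cap gB'\mathcal F'$ has at most one point.
\end{lem}

\begin{proof}
Suppose first that $\bar B'$ is geometrically infinite, so $B$ has type (iii). We show that $B\backslash G_v/B'$ is finite. We can assume that $B'$ is a virtual fibre, normal in a finite index subgroup $L$. The infinite cyclic group $L/B'$ acts freely on the right on $G_v/B'$ with finitely many orbits. A finite index subgroup of $B$ preserves each orbit and acts on it by translations. It does not fix a point, since it does not lie in a conjugate of $B'$. The claim follows.

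Now let $\bar B'$ be geometrically finite. Suppose that $\xi\neq\xi'$ lie in the intersection. Let $c$ be the point where the geodesic from $\xi$ to $\xi'$ leaves the horoball at $\xi$. It is at bounded distance from $\Gamma o$. Choose $b,b'\in B$ with $\xi\in b\mathcal F$ and $\xi'\in b'\mathcal F$. Then $c$ is within $2\delta$ of $[bo,\xi)\cup[bo,b'o]\cup[b'o,\xi')$. The two rays are translates of finitely many rays, each of which eventually leaves every bounded neighbourhood of $\Gamma o$. Together with (Q), this shows that $c$ is at bounded distance from $Bo$. Likewise it is at bounded distance from $gB'o$. This leaves finitely many possibilities for the image of $BgB'$ in $\Gamma$. Since $B\cap Z$ has finite index in $Z$, there are finitely many possibilities for $BgB'$.
\end{proof}

\section{Thickening to semicovers}\label{sec:thickening}

\begin{defin}
A \emph{thickening} of a folded graph $Y$ at level $U$ is a folded graph obtained by replacing each $B_y$ with a finite index subgroup $L_y\subset G_y$ satisfying $B_y\subset L_y\subset B_yU_y$.
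\end{defin}

Thickenings are the algebraic form of the surface-injective semicovers of \cite[Sec 4]{PW2} and of the semicovers built in \cite{Su}. We construct them here since we need them at every level and for arbitrary boundary.

A vertex $y$ is \emph{fibred} if $B_y$ is a virtual fibre, or if the piece is Seifert and $B_y\cap Z=1$. For a fibred $y$ and $m\geq1$, set $B_y(m)=B_y\times mZ$ in a Seifert piece. In a hyperbolic piece set $B_y(m)=\phi^{-1}(m\Z)$, for a fixed $\phi$ with kernel $B_y$. If $B_y$ is a virtual fibre, then $C_f\cong\Z$ for all edges $f$ at $y$.

Let $f$ be an edge with fibred origin $y$ and $C_f\cong\Z$, and set $C_f(m)=P_f\cap B_y(m)$. For sufficiently divisible $m$, this group is the direct sum of $C_f$ and a cyclic group generated by an element proportional to $m$. Hence there is a positive rational $\rho(f)$ such that, for sufficiently divisible $m$,
\begin{equation}\label{eq:degree}
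C_f(m)=C_f+m\rho(f)P_f\qquad\text{and}\qquad C_f(m)/C_f=B_y(m)/B_y\cong\Z.
\end{equation}
Consider a cycle $f_1\cdots f_s$ in $Y$ whose vertices are fibred and whose groups $C_{f_j}$ are infinite cyclic. Its \emph{spirality} is $\prod\rho(f_j)/\rho(\bar f_j)$. The factor $\rho(f)/\rho(\bar f)$ is the ratio of the degrees of the torus covers given by $C_f(m)$ and $C_{\bar f}(m)$, and the product is the value of the spirality character of \cite{Li,Su}. We call $Y$ \emph{aspiral} if every such cycle has spirality $1$.

\begin{thm}[{\cite[Thm 1.3]{Su}}]\label{thm:Sun}
Suppose that $\partial M$ is empty or consists of tori. A finitely generated subgroup of $\pi_1M$ is separable if and only if a folded graph representing it is aspiral.
\end{thm}

Separability of $H$ implies that $Y$ is aspiral also when $\partial M$ is arbitrary. Indeed, a cycle as above lies over a component $M_0$ of the union of the pieces with toroidal boundary. Apply Theorem~\ref{thm:Sun} to the intersection of $\pi_1M_0$ with the corresponding conjugate of $H$, which is finitely generated and separable in $\pi_1M_0$.

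If $Y$ is aspiral, we can assign positive integers $\mu_y$ to its fibred vertices so that for sufficiently divisible $m$,
\begin{equation}\label{eq:weights}
C_f(\mu_ym)=C_{\bar f}(\mu_{w}m)
\end{equation}
for every edge $f$ with $C_f\cong\Z$ joining fibred vertices $y,w$. For an embedded surface this amounts to the choice of degrees $n/|S\cap T|$ in \cite{PW2}.

We need the following case of a combination theorem of Mart\'inez-Pedroza.

\begin{thm}[{\cite[Thm 1.1]{MP}}]\label{thm:MP}
Let $R\subset\Gamma$ be geometrically finite and let $P\subset\Gamma$ be maximal parabolic. For sufficiently divisible $k$, let $P'=(R\cap P)+kP$. Then $\langle R,P'\rangle$ is geometrically finite and equals $R*_{R\cap P}P'$, and each of its parabolic subgroups is conjugate in it into $R$ or $P'$.
\end{thm}

\begin{lem}\label{lem:vertex}
Let $y$ be a vertex of a folded graph with $\bar B_y$ geometrically finite, and let $W\subset G_y$ be a finite index subgroup containing $B_y$. There is $k\geq1$ with the following property. Let $Z_0\subset Z$ have finite index, with $B_y\cap Z\subset Z_0\subset W$. For each edge $f$ at $y$, let $L_f\subset P_f$ have finite index, with
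$$C_f\subset L_f\subset C_f+Z_0+kP_f\qquad\text{and}\qquad L_f\cap Z=Z_0.$$
Then there is a finite index subgroup $L$ with $B_y\subset L\subset W$ and $L\cap P_f=L_f$ for all $f$.
\end{lem}

\begin{proof}
Write $B=B_y$. By (F1), the $\bar P_f$ are pairwise non-conjugate under $\bar B$. Extend them to a finite list by adding representatives of the other $\bar B$--classes of maximal parabolic subgroups that meet $\bar B$ nontrivially. By double coset separability, $\bar B$ lies in a finite index subgroup $W_0\subset\Gamma$ under which the members of the list remain pairwise non-conjugate.

Starting with $R=\bar B$, apply Theorem~\ref{thm:MP} to the $\bar P_f$ in turn, adjoining subgroups $P_f'\subset W_0$. We check that each step changes the intersection of $R$ with no other member of the list, and gives intersection $P'_f$ with $\bar P_f$. Let $P$ be a maximal parabolic subgroup meeting the new group nontrivially. By Theorem~\ref{thm:MP} and induction, an element $q$ of the new group conjugates this intersection into $P_f'$ or into the intersection of $R$ with a member of the list. In particular $qPq^{-1}$ is on the list. If $P$ is itself on the list, then $qPq^{-1}=P$ as $q\in W_0$. So $q\in P$ and the conjugation is trivial, as required.

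Thus $\bar B$ and the $P_f'$ generate their amalgam along the $\bar C_f$, and this amalgam meets $\bar P_f$ in $P_f'$. Choose $k$ with $k\bar P_f\subset P_f'$ and $kP_f\subset W$ for all $f$. Then $\bar C_f\subset\bar L_f\subset P_f'$. By normal forms, $\bar B$ and the $\bar L_f$ generate their amalgam $R'$, and $R'\cap\bar P_f=\bar L_f$.

Let $B'\subset W$ be generated by $B$, $Z_0$ and the $L_f$. The groups $BZ_0/Z_0$ and $L_f/Z_0$ project isomorphically to $\bar B$ and $\bar L_f$, and they agree over $\bar C_f$. Hence $B'/Z_0$ projects isomorphically to $R'$, and so $B'\cap P_f=L_f$. Since $B'$ is separable and the $L_f$ have finite index in the $P_f$, there is a finite index subgroup $L$ between $B'$ and $W$ with the same intersections.
\end{proof}

\begin{prop}\label{prop:thickening}
An aspiral folded graph has a thickening at every level.
\end{prop}

\begin{proof}
By double coset separability we can shrink $U$ so that (F1) holds for the groups $B_yU_y$. It remains to arrange (F2). Let $m$ be sufficiently divisible and define $L_f=L_{\bar f}$ as follows.
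\begin{itemize}
\item If $C_f$ has rank $2$, let $L_f=C_f$.
\item If $C_f$ has rank $1$ and the origin $y$ of $f$ is fibred, let $L_f=C_f(\mu_ym)$. This is consistent by \eqref{eq:weights}. If neither end is fibred, let $L_f=C_f+mP_f$.
\item If $C_f$ is trivial, let $L_f$ be generated by two independent elements, one for each end. A Seifert end $y$ is fibred, and we use a generator of $\mu_ymZ$. For a hyperbolic end we use $m$ times a fixed element.
\end{itemize}
If $B_y$ is a virtual fibre, let $L_y=B_y(\mu_ym)$. At any other vertex apply Lemma~\ref{lem:vertex} with $W=B_yU_y$, taking $Z_0=\mu_ymZ$ if $y$ is fibred and $Z_0=B_y\cap Z$ otherwise. Its hypotheses follow from \eqref{eq:degree} and the choice of $L_f$. Note here that if $B_y\cap Z\neq1$ and $C_f$ has rank $1$, then $C_f=B_y\cap Z$. In all cases $L_y\cap P_f=L_f$, which gives (F2).
\end{proof}

\section{Corridors}\label{sec:corridors}

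The following definition makes sense for any $\G$ as in Section~\ref{sec:reduction}.

\begin{defin}
Let $Y,Y'$ be folded graphs. An \emph{offset} is a triple $(f,f',a)$, where $f\subset Y$ and $f'\subset Y'$ are oriented edges over the same edge $e$, and $a\in A_e$. Its \emph{position} consists of the origins $y,y'$ of $f,f'$ and the double coset $B_y\,\alpha_fa\alpha_{f'}^{-1}B_{y'}$. Let $\sim$ be the equivalence relation generated by having the same position and by the \emph{reversal} $(f,f',a)\sim(\bar f,\bar f',a)$. Define $\sim_U$ in the same way, comparing the double cosets in $G_y/U_y$. For fixed $f,f',h,h'$, these relations between $(f,f',a)$ and $(h,h',a')$ define a \emph{corridor condition} on the pair $(a,a')$.
\end{defin}

We have $\alpha_fa\alpha_{f'}^{-1}=\lambda_f\,\alpha_{\bar f}a\alpha_{\bar f'}^{-1}\,\lambda_{\bar f'}$. So if $(f,f',a)\sim(h,h',a')$, then
\begin{equation}\label{eq:corridor}
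\alpha_fa\alpha_{f'}^{-1}=p\;\alpha_ha'\alpha_{h'}^{-1}\;p'
\end{equation}
for a $Y$--word $p$ from the origin of $f$ to that of $h$, and a $Y'$--word $p'$ from the origin of $h'$ to that of $f'$.

\begin{prop}\label{prop:corridor}
Let $Y$ be as in Lemma~\ref{lem:surface} and aspiral, and let $Y'$ be any folded graph. Then all corridor conditions for $Y,Y'$ are tame.
\end{prop}

\begin{proof}
The position of $(f,f',a)$ depends only on the class of $a$ in the rank $1$ group $A_f/C_f$, so we work with these classes. Choose infinite cyclic subgroups $T_f=T_{\bar f}\subset A_f/C_f$. If the origin $y$ of $f$ has type (i), we take $T_f=C_f(\mu_ym_0)/C_f$ for a fixed sufficiently divisible $m_0$. This is consistent by \eqref{eq:weights}. The cosets of the $T_f$ partition the offsets into finitely many \emph{lines}, each carrying the standard metric of $\Z$.

\smallskip

\emph{Step 1. The relation $\sim$ is generated by a family of bijective isometries between lines, together with finitely many pairs of offsets.}

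Reversal consists of isometries. Consider the offsets with given origins $y,y'$.

Suppose that $B_y$ has type (i). The infinite cyclic group $B_y(\mu_ym_0)/B_y$ acts freely on the left on $B_y\backslash G_y$. By \eqref{eq:degree}, the map $a\mapsto B_y\alpha_fa\alpha_{f'}^{-1}$ sends each line isometrically onto an orbit. The right action of $B_{y'}$ commutes with this action, so it maps orbits isometrically to orbits. Thus having the same position is a union of graphs of isometries between lines.

Suppose that $B_y$ has type (ii) or (iii). Let $\xi_f$ be the parabolic point of $P_f$. Apply Lemma~\ref{lem:rigid} to $B_y,B_{y'}$ and the sets of points $\xi_f,\xi_{f'}$ of the edges at $y,y'$. Let $(f,f',a)$ and $(h,h',a')$ have the same position, which is not one of the finitely many exceptional ones. Write
$$g=\alpha_fa\alpha_{f'}^{-1}=b\,\alpha_ha'\alpha_{h'}^{-1}\,b'\qquad\text{with }b\in B_y,\ b'\in B_{y'}.$$
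The points $\xi_f=g\xi_{f'}$ and $b\xi_h=gb'^{-1}\xi_{h'}$ must coincide. By (F1) we get $f=h$, $f'=h'$, $b\in P_f$ and $b'\in P_{f'}$. So the two offsets differ by an element of $C_{f'}$. Translations by $C_{f'}$ preserve positions and consist of isometries between lines.

It remains to account for the exceptional positions. By Proposition~\ref{prop:equation}, the offsets with a given position form a linear set. It meets each line in finitely many points and arithmetic progressions. Replace all $T_f$ by $kT_f$ for a suitable $k$. This splits each line, and each isometry, into $k$ new ones, and makes every such set a finite union of points and lines. For each of these lines add its unit translation to our isometries. Finitely many pairs then complete the identifications.

\smallskip

\emph{Step 2. The relation $\sim$ is linear.}

Let $\sim_0$ be the relation generated by the isometries. The composite isometries from a line $\ell$ to a line $\ell'$, if there are any, form a coset of a subgroup of the infinite dihedral group. Hence $\sim_0$ is linear on $\ell\times\ell'$, and each of its classes is linear. By Step 1, $\sim$ arises by merging some of finitely many $\sim_0$--classes $E_1,\ldots,E_r$. So it is linear too.

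\smallskip

\emph{Step 3. Approximation.}

Write $x\equiv x'$ if $x,x'$ lie on one line at distance divisible by $m$. Isometries preserve $\equiv$, so the composite $\approx$ of $\equiv$ and $\sim_0$ is an equivalence relation, and the order of composition does not matter. The $E_j$ are disjoint and linear. By Lemma~\ref{lem:linear}, they lie in distinct $\approx$--classes when $m$ is sufficiently divisible.

By Proposition~\ref{prop:equation}, there is a level $U$ such that any two offsets with the same position modulo $U$ are congruent, under $\equiv$, to two offsets with the same position. Let $x\sim_Uz$. Then there is a chain
$$x\approx u_1\sim v_1\approx u_2\sim v_2\approx\cdots\approx u_s\sim v_s\approx z$$
with $s\geq 0$ and all $u_j,v_j$ in $E_1\cup\cdots\cup E_r$. By the choice of $m$, the relation $v_j\approx u_{j+1}$ implies $v_j\sim_0u_{j+1}$. Hence there are $x'\equiv x$ and $z'\equiv z$ with $x'\sim z'$. Since $\sim$ is invariant under the groups $C_f$ and $m$ can be any sufficiently divisible integer, this proves tameness.
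\end{proof}

\section{Separability}\label{sec:separability}

We state the final argument for a general graph of groups, since we use it for both the JSJ and the prime decomposition. For trivial edge groups it is close to Coulbois's theorem on free products \cite{Co}.

\begin{prop}\label{prop:criterion}
Let $\G$ be a finite graph of finitely generated groups with abelian edge groups and enough levels. Let $H_1,\ldots,H_n\subset\pi_1\G$ be represented by folded graphs $Y_1,\ldots,Y_n$. Suppose that:
\begin{enumerate}[(a)]
\item each $Y_i$ has a thickening at every level;
\item an equation in a vertex group is tame whenever the unknowns that are not visible range over groups $B_y$, with at most one from each $Y_i$;
\item for $i\neq j$, the corridor conditions for $Y_i,Y_j$ are tame.
\end{enumerate}
Then $H_1\cdots H_n$ is separable.
\end{prop}

\begin{proof}
Let $g$ lie in the closure of $H_1\cdots H_n$. There are fixed words $q_i$ and vertices $y_i\in Y_i$ such that $g\in H_1\cdots H_n$ exactly when
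\begin{equation}\label{eq:word}
p_1q_1\cdots p_nq_n=1
\end{equation}
for some closed $Y_i$--words $p_i$ at $y_i$.

\smallskip

\emph{Cancellation trees.}
Suppose that a closed word is trivial, in $\G$ or modulo a level. Removing pinches one at a time pairs off its edge letters without crossings. So the word is read along the boundary walk of a rooted planar tree $D$. The two passages along an edge $\epsilon$ of $D$ read $e$ and $\bar e$, and the subword from the first passage to the second represents some $a_\epsilon\in A_e$. Consider a vertex of $D$ with edge $\epsilon_0$ towards the root and other edges $\epsilon_1,\ldots,\epsilon_r$. There we have
\begin{equation}\label{eq:vertex}
a_{\epsilon_0}=g_0a_{\epsilon_1}g_1\cdots a_{\epsilon_r}g_r,
\end{equation}
where the $g_j$ are the letters read at that vertex. At the root the left side is $1$. Conversely, if all equations \eqref{eq:vertex} hold, then the word is trivial, by induction from the leaves.

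\smallskip

\emph{Bounding the tree.}
Fix a level $U$ and thicken each $Y_i$ at level $U$. Choose a level $N$ with $N_y\subset L_y\cap U_y$ for all vertices $y$ of all $Y_i$. The group $\pi_1(\G/N)$ is virtually free, hence product separable. So \eqref{eq:word} has a solution modulo $N$. Allow the $p_i$ to be words in the thickened graphs, and choose such a solution with the fewest edges. Since the thickenings are folded and $N_y\subset L_y$, no $p_i$ contains a pinch modulo $N$.

Let $D$ be a cancellation tree modulo $N$. Each $p_i$ runs along a path in $D$ without backtracking, and so visits each vertex at most once. Thus $D$ is a union of $n$ embedded paths and the edges traversed by the $q_i$. Mark the vertices visited by the $q_i$, including the root and the ends of the $p_i$, and the vertices of valence other than $2$. The number of marked vertices and their valences are bounded independently of $U$.

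Call a maximal chain of unmarked vertices a \emph{corridor}. It is traversed away from the root by some $p_i$, and towards the root by some $p_j$ with $j\neq i$. Now pass to level $U$, and replace each letter from $L_y$ with a congruent letter from $B_y$. At an unmarked vertex, suppose that $p_i$ arrives along $f_0$ and leaves along $f_1$, while $p_j$ arrives along $\bar f_1'$ and leaves along $\bar f_0'$. Then \eqref{eq:vertex} reads
\begin{equation}\label{eq:step}
\alpha_{\bar f_0}a_{\epsilon_0}\alpha_{\bar f_0'}^{-1}=b\;\alpha_{f_1}a_{\epsilon_1}\alpha_{f_1'}^{-1}\;b'
\end{equation}
modulo $U$, where $b,b'$ lie in vertex groups of $Y_i,Y_j$. Hence the offsets at the two edges bounding a corridor are related by $\sim_U$.

Collapse each corridor to a single unmarked vertex. The \emph{shape} of our solution is the resulting planar tree, together with the record of which part of \eqref{eq:word} each passage belongs to, and which edge of $Y_i$ or letter of $q_i$ it reads. There are finitely many shapes.

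\smallskip

\emph{Solving the system.}
A shape defines a system of conditions on the product $Q$ of the groups of its edges. A marked vertex contributes the equation \eqref{eq:vertex}, where the $a_\epsilon$ are visible and the letters from the groups $B_y$ are the other unknowns. An unmarked vertex contributes a corridor condition. All of these are tame by (b) and (c).

We have shown that for each $U$ the system of some shape is solvable modulo $U$. Since any finitely many levels contain a common one, a single shape works for all $U$. By tameness and Lemma~\ref{lem:linear}, its system has an exact solution. At each unmarked vertex, \eqref{eq:corridor} gives \eqref{eq:step} exactly, with a $Y_i$--word and a $Y_j$--word in place of $b$ and $b'$. Reading around the tree with these words inserted, we obtain closed $Y_i$--words that satisfy \eqref{eq:word}. Hence $g\in H_1\cdots H_n$.
\end{proof}

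\begin{proof}[Proof of Theorem~\ref{thm:main}]
We can assume that $M$ is oriented. We can also cap off boundary spheres, since a $\pi_1$--injective surface with a boundary circle on a sphere is a disc.

Suppose first that $M$ is simple. Represent the surface subgroups as in Lemma~\ref{lem:surface}, and the remaining factor by any folded graph. These graphs are aspiral because the $H_i$ are separable. So (a) follows from Proposition~\ref{prop:thickening}, and (b) from Proposition~\ref{prop:equation}. Of any two factors one is a surface subgroup, and exchanging $Y$ with $Y'$ only inverts the offsets. So (c) follows from Proposition~\ref{prop:corridor}, and Proposition~\ref{prop:criterion} applies.

Next suppose that $M$ is irreducible and has no simple finite cover. If a finite cover is a sphere, is hyperbolic, or is a circle bundle with boundary, then $\pi_1M$ is product separable. Otherwise we can assume that $M$ is an Anosov torus bundle, or an oriented circle bundle over a closed oriented surface of positive genus. We can also assume that some factor $H$ is a nontrivial surface subgroup, as otherwise the product is a single separable subgroup. It suffices to find, after passing to a finite cover, a normal subgroup inside $H$ with product separable quotient. Indeed, the product is then the preimage of a product in that quotient.

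In a torus bundle, $H$ is virtually $\Z^2$. So it contains a characteristic finite index subgroup of the fibre group, and the quotient is virtually cyclic. In a circle bundle with fibre group $Z$, if $H\cap Z\neq1$, then the quotient by $H\cap Z$ is virtually a surface group. If $H\cap Z=1$, then the closed surface group $H$ embeds in the group of the base, necessarily with finite index. Then $H\times Z$ has finite index, and the quotient by $H$ is cyclic.

Finally, cut an arbitrary $M$ along spheres into punctured irreducible manifolds. This gives a graph of groups with trivial edge groups, which has enough levels. The preimage of the spheres in a $\pi_1$--injective surface consists of circles that bound discs. Redefining the map on these discs shows that each surface subgroup is conjugate to a surface subgroup of one irreducible summand. So at most one $Y_i$ needs to have edges, and (c) is vacuous. Each $B_y$ is the intersection of $G_y$ with a conjugate of $H_i$, so it is separable in $G_y$. This gives (a), with $L_y=B_yU'_y$ for a sufficiently small level $U'$. Since the edge groups are trivial, (b) only asks for the separability of the relevant products in $G_y$, and this is the irreducible case. Proposition~\ref{prop:criterion} completes the proof.
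\end{proof}

\section{Two arbitrary factors}\label{sec:sharp}

In Step 1 of the proof of Proposition~\ref{prop:corridor}, a single surface provided the metric on all lines. For two arbitrary subgroups this can fail: each may govern one half of a cycle, and together they may double the offset.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We can assume that $M$ is simple. Take an edge of the Bass--Serre tree with stabilizer $A$. Let $V,W$ be the stabilizers of its ends, with fibres generated by $b,c$ respectively. Choose $a\in V-A$ and $d\in W-A$. The images of $a,c$ in the free group $V/\langle b\rangle$ do not commute, so they freely generate a subgroup. Hence $\langle a,b,c\rangle=\langle a,c\rangle\times\langle b\rangle$, and this group meets $A$ in $\langle b,c\rangle$. The same holds in $W$. So, as in \cite{NW}, $\pi_1M$ contains
$$G_0=\big(\langle a,c\rangle\times\langle b\rangle\big)*_{\langle b,c\rangle}\big(\langle b,d\rangle\times\langle c\rangle\big),$$
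and the Bass--Serre tree of $G_0$ embeds equivariantly in that of $M$. We work in $G_0$.

Let $c_i=a^ica^{-i}$. These elements freely generate a subgroup of $\langle a,c\rangle$. For $j=1,2$ set
$$u_j=bc_j^{-1},\qquad v_j=b^2c_{-j}^{-1},\qquad t_j=a^jda^j,$$
and let
$$H=\langle u_1,u_2,t_1,t_2b^{-1}\rangle,\qquad K=\langle v_1,v_2,t_1,t_2\rangle.$$
Let $Y$ have vertices $y,w_1,w_2$ and edges $f_j,f_{-j}$ from $y$ to $w_j$. Let $Y'$ be a second copy, with primed names. We equip them with the following data:
$$\begin{array}{c|cccccc}
 &\text{at }y&\text{at }w_j&\alpha_{f_j}&\alpha_{f_{-j}}&\alpha_{\bar f_j}&\alpha_{\bar f_{-j}}\\ \hline
Y&\langle u_1,u_2\rangle&\langle bc^{-1}\rangle&a^j&a^{-j}b^{j-1}&1&d\\
Y'&\langle v_1,v_2\rangle&\langle db^2c^{-1}d^{-1}\rangle&a^j&a^{-j}&1&d
\end{array}$$
Exponent sums of $a$ and $d$ give (F1). Computing from either end, we find $C_{f_j}=\langle bc^{-1}\rangle$ and $C_{f'_{-j}}=\langle b^2c^{-1}\rangle$, while $C_{f_{-j}}$ and $C_{f_j'}$ are trivial. So the graphs are folded, and the closed words at $y$ and $y'$ give exactly $H$ and $K$. In each graph the edges with nontrivial groups form a tree. By Theorem~\ref{thm:Sun}, $H$ and $K$ are separable in $\pi_1M$.

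Call the offsets $(f_i,f_i',b^kc^l)$ and their reversals \emph{diagonal}. Give such an offset the \emph{value} $k+l$ if $i=j$, and $k+2l+j-1$ if $i=-j$. By exponent sums, an offset with the same position as a diagonal one is diagonal.

At $(y,y')$, a diagonal offset of value $x$ has position $B_yb^xB_{y'}$, since
$$b^kc_j^l=u_j^{-l}\,b^{k+l}\qquad\text{and}\qquad b^{k+j-1}c_{-j}^l=b^{k+2l+j-1}\,v_j^{-l}.$$
These positions are distinct for distinct $x$, as the $c_i$ are independent.

At $(w_j,w_j')$, diagonal offsets along the same edge with the same position have the same value, as one sees by projecting to $\langle b,d\rangle$. Offsets $b^kc^l$ along $\bar f_j$ and $b^{k'}c^{l'}$ along $\bar f_{-j}$ have the same position exactly when
$$b^kc^l=(bc^{-1})^{\mu}\;db^{k'}d^{-1}c^{l'}\;(db^2d^{-1}c^{-1})^{\nu}$$
for some $\mu,\nu$. This says that $k=\mu$, $k'=-2\nu$ and $k+l=l'-\nu$. Equivalently, the two values are $x$ and $2x+j-1$ for some $x\in\Z$.

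Thus $\sim$ induces on values the relation generated by $x\sim2x$ and $x\sim2x+1$. Its classes are $\{x\geq0\}$ and $\{x<0\}$. By \eqref{eq:corridor}, we have $b^x\in HK$ for all $x\geq0$.

Conversely, suppose that $b^x=pp'$, where $p$ is a closed $Y$--word and $p'$ is a closed $Y'$--word, both without pinches. If they have no edges, then $x=0$. Otherwise pinches can occur only where the two words meet. Removing them in turn produces a chain of equivalent offsets, from one with position $B_yB_{y'}$ to one with position $B_yb^xB_{y'}$. Hence $x\geq0$.

So $b^{-1}\notin HK$, although $b^{-1}$ is the profinite limit of the elements $b^{m!-1}\in HK$.
\end{proof}

\end{document}
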